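\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bfg}{\mathbf{\frac{f^s}{g^s}}}
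\newcommand{\bfga}{\mathbf{\frac{f^s}{g^{s+\alpha}}}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Bernstein-Sato equations via residues]{Bernstein-Sato equations for meromorphic functions via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \`Alvarez Montaner, Gonz\'alez Villa, Le\'on-Cardenal and N\'u\~nez-Betancourt that a quotient of polynomials, or of holomorphic germs, satisfies Bernstein-Sato functional equations. It uses a log resolution and relative Serre vanishing, and no theorem on $D$-modules. Along the way we reprove, with an explicit polynomial, the result of Sabbah and Gyoja on which the original proof rests.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bernstein \cite{Ber} showed that every nonzero polynomial $f$ satisfies an equation $\delta(s)f^{s+1}=b(s)f^s$, with $\delta(s)$ a differential operator and $b(s)\neq0$. Kashiwara \cite{Kas} proved, also for holomorphic germs, that $b(s)$ can be chosen with negative rational roots, and Lichtin \cite{Lic} located these roots by means of a log resolution. Two versions of the equation for a meromorphic function $f/g$ appeared in 2021. Takeuchi's \cite{Tak} involves a sum of several shifted terms. The version of \`Alvarez Montaner, Gonz\'alez Villa, Le\'on-Cardenal and N\'u\~nez-Betancourt \cite{AGLN} is stronger, since it has a single shifted term.

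The purpose of this note is to prove the main theorem of \cite{AGLN} directly. Throughout, $R$ is $\KK[x_1,\dots,x_n]$ with $\KK$ a field of characteristic zero (the \emph{algebraic case}), or $\CC\{x_1,\dots,x_n\}$ with $\KK=\CC$ (the \emph{analytic case}). We write $D=R\langle\partial_1,\dots,\partial_n\rangle$ for its ring of differential operators. A boldface power denotes the generator of a free module of rank one over $R_{fg}[s]$ or $R_{fg}[s_1,s_2]$, on which the $\partial_j$ act by the usual rules of calculus.

\begin{theoremx}[{\cite[Theorem A]{AGLN}}; see Theorem \ref{Thm:Mero}]\label{ThmA}
For any nonzero $f,g\in R$ the following hold.
\begin{enumerate}
\item For every $\alpha\in\KK$ outside a finite set of positive rational numbers, there are $b(s)\in\KK[s]\setminus\{0\}$ and $\delta(s)\in D[s]$ with
\[\delta(s)\,f\,\bfga=b(s)\,\bfga.\]
\item There are $b(s)\in\KK[s]\setminus\{0\}$ and $\delta(s)\in D[s]$ with
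\[\delta(s)\,\frac fg\,\bfg=b(s)\,\bfg.\]
\end{enumerate}
\end{theoremx}

In \cite{AGLN} the parameter $\alpha$ is a nonnegative real number. It must be a scalar for the module to be defined, so we let it range over all of $\KK$.

The proof in \cite{AGLN} substitutes $s_1=s$ and $s_2=-s-\alpha$ into a functional equation for $\mathbf{f^{s_1}g^{s_2}}$, and we keep this last step. The difficulty is to have such an equation whose polynomial survives the substitution, in particular for $\alpha=0$. Bernstein's dimension count does not exclude a factor $s_1+s_2$, and it does not apply to germs. For this reason \cite{AGLN} quotes the theorem of Sabbah \cite{Sab} and Gyoja \cite{Gyo}, which provides a product of linear forms with positive constant terms. We prove that theorem in the following form.

\begin{theoremx}[Theorem \ref{Thm:Two}]\label{ThmB}
For any nonzero $f,g\in R$ there is $P\in D[s_1,s_2]$ with
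\[
P\,fg\;\mathbf{f^{s_1}g^{s_2}}=\prod_{i\in I}\ \prod_{j=k_i+1}^{m_i-1}\bigl(N_{f,i}\,s_1+N_{g,i}\,s_2+j\bigr)\;\mathbf{f^{s_1}g^{s_2}}.
\]
Here $N_{f,i},N_{g,i},k_i\geq0$ are the numerical data of a log resolution of $fg$, and the $m_i$ are any integers as in Lemma \ref{Lem:M}.
\end{theoremx}

The idea is to read the equation as a statement about the form $dx_1\wedge\dots\wedge dx_n$ in a twisted de Rham complex on the resolution. By Cartan's formula, we can make a cohomology class vanish to one more order along a divisor, at the price of multiplying it by one linear form. Once the orders are large, Serre vanishing says that the class is represented by a global form divisible by $fg$. Integration by parts turns that form into the operator $P$.

The known routes to equations of this type go through the structure theory of $D$-modules. Sabbah uses several $V$-filtrations at once, Bahloul \cite{Bah} uses the analytic Gr\"obner fan, and Gyoja builds on the work of Sabbah and Kashiwara. The finer estimates of Budur, van der Veer and Van Werde \cite{BVV} and of Guo and Xiang \cite{GX} rely on relative holonomic modules. The closest work we know is that of Lee \cite{Lee}. For complex algebraic varieties he obtains a product of linear forms of the same shape, with an unspecified range of $j$, and he allows orbifold resolutions. He already avoids holonomicity, replacing it with good filtrations and a coherence theorem for direct images over rings attached to the $V$-filtration. Our proof shares resolution of singularities with the Kashiwara--Lichtin method, but it needs no holonomicity, characteristic varieties, good filtrations or direct image theorems for $D$-modules. It does not assume that any Bernstein-Sato polynomial exists, and it treats polynomials and germs together.

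Finally, the separate ingredients are not ours. Working on a resolution and pushing down is Kashiwara's strategy, and keeping track of the Jacobian is Lichtin's refinement. The residue homotopy is the classical device for comparing logarithmic de Rham complexes, found in Deligne \cite[II.3]{Del} and Esnault and Viehweg \cite[\S2]{EV}. Our complex is a coordinate form of the logarithmic complexes that compute direct images of $D$-modules; compare Musta\c{t}\u{a} and Popa \cite{MP} and Chen and Musta\c{t}\u{a} \cite{CM}. The contribution here is the observation that this homotopy and Serre vanishing suffice for the whole proof.

\section{Log-resolution and vanishing}\label{Sec:Res}

In this section we fix notation and state the two theorems that we quote. Let $f,g\in R$ be nonzero. Let $U$ be $\mathbb{A}^n_\KK$ in the algebraic case. In the analytic case let $U$ be a neighborhood of $0\in\CC^n$ on which $f$ and $g$ converge, which we shrink when needed. Put $H=\{fg=0\}\subset U$.

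\begin{theorem}[Hironaka \cite{Hir}; see also \cite{BM}]\label{Thm:Hir}
There is a finite composition $\pi\colon X\to U$ of blow-ups, with smooth centers lying over $H$, such that $E=\pi^{-1}(H)_{\rm red}$ is a simple normal crossing divisor with finitely many components $E_i$, $i\in I$.
\end{theorem}

We use the same letter for a function or form on $U$ and for its pullback to $X$, and we set $dx=dx_1\wedge\dots\wedge dx_n$. Since $\pi$ is an isomorphism over $U\setminus H$, on $X$ we have
\[
\Div(f)=\sum_{i\in I}N_{f,i}E_i,\qquad \Div(g)=\sum_{i\in I}N_{g,i}E_i,\qquad \Div(dx)=\sum_{i\in I}k_iE_i.
\]
All these coefficients are nonnegative, and $N_{f,i}+N_{g,i}>0$. Put $N_{f/g,i}=N_{f,i}-N_{g,i}$.

Near a closed point of $X$ there are coordinates $z_1,\dots,z_n$ with $E=\{z_1\cdots z_r=0\}$. The sheaf $\Omega^p_X(\log E)$ is free there, with basis the wedge products of $p$ of the forms
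\begin{equation}\label{Eq:Basis}
\frac{dz_1}{z_1},\ \dots,\ \frac{dz_r}{z_r},\ dz_{r+1},\ \dots,\ dz_n.
\end{equation}
In particular,
\begin{equation}\label{Eq:Top}
\Omega^n_X(\log E)=\cO_X(Z_0)\,dx,\qquad\text{where } Z_0=\sum_{i\in I}(k_i+1)E_i.
\end{equation}

Let $T=X$ in the algebraic case and $T=\pi^{-1}(0)$ in the analytic case. For a sheaf or a complex of sheaves on $X$, we write $H^q(-)$ or $\HH^q(-)$ for the cohomology or hypercohomology of its sheaf-theoretic restriction to $T$. In the analytic case $H^q(\cF)$ is thus the stalk $(R^q\pi_*\cF)_0$. In both cases $H^0(\cO_X)=R$, because $\pi_*\cO_X=\cO_U$. Also, $H^q$ commutes with direct sums and filtered colimits, because $T$ is a Noetherian space or a compact Hausdorff space.

\begin{theorem}[{Serre \cite[III.5.2]{Har}; Grauert and Remmert \cite[Ch.~IV, \S2]{BS}}]\label{Thm:Serre}
Let $\cF$ be a coherent sheaf and $\cL$ a $\pi$-ample line bundle on $X$. For $m\gg0$ we have $H^q(\cF\otimes\cL^{m})=0$ for all $q>0$.
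\end{theorem}

\begin{lemma}\label{Lem:M}
There is a divisor $M=\sum_{i\in I}m_iE_i$ such that
\begin{enumerate}
\item $M\geq Z_0+\Div(fg)$;
\item $H^q\bigl(\Omega^p_X(\log E)(-M)\bigr)=0$ for all $p\geq0$ and $q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal of the exceptional divisor of a blow-up is relatively ample. Add up the pullbacks to $X$ of the successive exceptional divisors, giving each one a weight much larger than those of the later ones. This yields an effective divisor $A$, supported on $E$, with $\cO_X(-A)$ $\pi$-ample. Adding the principal divisor $\Div(fg)$ preserves this property and makes every $E_i$ appear in $A$. By Theorem \ref{Thm:Serre}, $M=mA$ works for $m\gg0$.
\end{proof}

\section{The functional equation in two variables}

In this section we prove Theorem \ref{ThmB}. We first attach to each divisor $Z$ supported on $E$ a submodule $\cN_Z$ of $R_{fg}[s_1,s_2]\bF$, where $\bF=\mathbf{f^{s_1}g^{s_2}}$. Then we compare $\cN_Z$ with $\cN_{Z+E_i}$, and finally we move from $Z_0$ to $M$.

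\subsection{A twisted logarithmic de Rham complex}

Take new variables $\xi_1,\dots,\xi_n$ and put
\[
S=\KK[s_1,s_2,\xi_1,\dots,\xi_n],\qquad
\theta=s_1\frac{df}{f}+s_2\frac{dg}{g}+\sum_{j=1}^n\xi_j\,dx_j.
\]
The elements of $S$ are treated as constants, so $\theta$ is a closed logarithmic $1$-form on $X$.

\begin{definition}
For a divisor $Z=\sum_{i\in I}c_iE_i$, let $\cC_Z$ be the complex of sheaves of $S$-modules with terms and differential
\[
\cC^p_Z=\Omega^p_X(\log E)(-Z)\otimes_\KK S\quad(0\leq p\leq n),\qquad \nabla\omega=d\omega+\theta\wedge\omega.
\]
\end{definition}

The operator $d$ preserves these sheaves, since $Z$ is locally given by a monomial in $z_1,\dots,z_r$. We have $\nabla^2=0$ because $d\theta=0$. If $Z'\geq Z$, then $\cC_{Z'}$ is a subcomplex of $\cC_Z$.

Let $\cO'=\cO_X[1/fg]$. The Jacobian of $\pi$ is invertible in $\cO'$, so $dx_1,\dots,dx_n$ is a basis of the $1$-forms with coefficients in $\cO'$. The dual vector fields $\partial_1,\dots,\partial_n$ commute and extend the partial derivatives of $R$. They act on the sheaf $\cM=\cO'[s_1,s_2]\bF$ by
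\[
\partial_j(a\bF)=\Bigl(\partial_ja+s_1a\frac{\partial_jf}{f}+s_2a\frac{\partial_jg}{g}\Bigr)\bF,
\]
and $H^0(\cM)$ is the $D[s_1,s_2]$-module $R_{fg}[s_1,s_2]\bF$. Every section of $\cC_Z^n$ is locally, in a unique way, a finite sum $\sum_\beta a_\beta\,\xi^\beta dx$ with $a_\beta\in\cO'[s_1,s_2]$. We define a $\KK[s_1,s_2]$-linear map of sheaves
\[
\varepsilon\colon\cC^n_Z\longrightarrow\cM,\qquad
\varepsilon\Bigl(\sum_\beta a_\beta\,\xi^\beta dx\Bigr)=\sum_\beta(-\partial)^\beta(a_\beta\bF).
\]

\begin{lemma}[Integration by parts]\label{Lem:Parts}
We have $\varepsilon\circ\nabla=0$ on $\cC_Z^{n-1}$.
\end{lemma}

\begin{proof}
Let $\eta_j=(-1)^{j-1}dx_1\wedge\cdots\widehat{dx_j}\cdots\wedge dx_n$. The formulas for $\nabla$ and $\varepsilon$ make sense for all forms with coefficients in $\cO'\otimes_\KK S$, so it suffices to consider $a\,\xi^\beta\eta_j$ with $a\in\cO'[s_1,s_2]$. Write $\partial_j(a\bF)=a'\bF$. Then $\nabla(a\,\xi^\beta\eta_j)=(a'+\xi_ja)\,\xi^\beta dx$, and $\varepsilon$ sends this to $(-\partial)^\beta\bigl(a'\bF-\partial_j(a\bF)\bigr)=0$.
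\end{proof}

Thus $\varepsilon$ is a morphism of complexes from $\cC_Z$ to the sheaf $\cM$ placed in degree $n$. It induces a $\KK[s_1,s_2]$-linear map
\[
\varepsilon_Z\colon\HH^n(\cC_Z)\longrightarrow H^0(\cM)=R_{fg}[s_1,s_2]\bF,
\]
compatible with the inclusions $\cC_{Z'}\subseteq\cC_Z$. A section $\omega\in H^0(\cC^n_Z)$ is closed, being of top degree, so it has a class $[\omega]\in\HH^n(\cC_Z)$. By construction $\varepsilon_Z[\omega]=\varepsilon(\omega)$.

\begin{definition}
We let $\cN_Z\subseteq R_{fg}[s_1,s_2]\bF$ be the image of $\varepsilon_Z$.
\end{definition}

\subsection{Raising the order along one divisor}

\begin{lemma}\label{Lem:Step}
Let $Z=\sum_{i\in I}c_iE_i$, fix $i\in I$, and put $\lambda=N_{f,i}s_1+N_{g,i}s_2+c_i$. Then $\lambda\,\cN_Z\subseteq\cN_{Z+E_i}$.
\end{lemma}

\begin{proof}
We show that multiplication by $\lambda$ is null-homotopic on the complex $\cQ=\cC_Z/\cC_{Z+E_i}$, which is supported on $E_i$. Choose coordinates as in \eqref{Eq:Basis} with $E_i=\{z_1=0\}$, so that $\cQ=\cC_Z/z_1\cC_Z$. Let $v=z_1\,\partial/\partial z_1$. The contraction $\iota_v$ is $\cO_X$-linear and preserves logarithmic forms, so it acts on $\cC_Z$ and on $\cQ$.

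For a logarithmic $1$-form $\omega$, the function $\omega(v)|_{E_i}$ is the residue of $\omega$ along $E_i$, which does not depend on the coordinates. A contraction is determined by its values on $1$-forms. Hence the local operators $\iota_v$ on $\cQ$ glue to global maps $\iota\colon\cQ^p\to\cQ^{p-1}$.

Let $L_v$ be the Lie derivative. Cartan's formula $d\iota_v+\iota_vd=L_v$ gives
\[
\nabla\iota_v+\iota_v\nabla=L_v+\theta(v).
\]
The $dx_j$ are regular on $X$ and so have no residue. Therefore
\[
\theta(v)\equiv N_{f,i}s_1+N_{g,i}s_2\pmod{z_1}.
\]
A local section of $\cC_Z$ is a sum of terms $\mu\,a\,e$, where $\mu$ is the monomial defining $Z$, $a\in\cO_X\otimes_\KK S$, and $e$ is a wedge product of forms from \eqref{Eq:Basis}. Since $v(\mu)=c_i\mu$ and $L_ve=0$,
\[
L_v(\mu\,a\,e)=\mu\Bigl(c_ia+z_1\frac{\partial a}{\partial z_1}\Bigr)e\equiv c_i\,\mu\,a\,e\pmod{z_1\cC_Z}.
\]
Thus $\nabla\iota+\iota\nabla=\lambda$ on $\cQ$, and $\lambda$ annihilates $\HH^n(\cQ)$. The exact sequence
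\[
\HH^n(\cC_{Z+E_i})\longrightarrow\HH^n(\cC_Z)\longrightarrow\HH^n(\cQ)
\]
now shows that $\lambda\,\HH^n(\cC_Z)$ lies in the image of $\HH^n(\cC_{Z+E_i})$. Apply $\varepsilon_Z$.
\end{proof}

\subsection{The functional equation}

\begin{theorem}\label{Thm:Two}
Let $f,g\in R$ be nonzero, let $M=\sum_{i\in I}m_iE_i$ be as in Lemma \ref{Lem:M}, and put
\[
B(s_1,s_2)=\prod_{i\in I}\ \prod_{j=k_i+1}^{m_i-1}\bigl(N_{f,i}s_1+N_{g,i}s_2+j\bigr).
\]
Then there is $P(s_1,s_2)\in D[s_1,s_2]$ with $P(s_1,s_2)\,fg\,\bF=B(s_1,s_2)\,\bF$.
\end{theorem}

\begin{proof}
By \eqref{Eq:Top}, $dx$ is a global section of $\cC^n_{Z_0}$. Hence $\bF=\varepsilon(dx)\in\cN_{Z_0}$.

Pass from $Z_0$ to $M$ by adding one component at a time. The coefficient of $E_i$ rises from $k_i+1$ to $m_i$, so repeated use of Lemma \ref{Lem:Step} gives $B\,\bF\in\cN_M$.

Each $\cC^p_M$ is a direct sum of copies of $\Omega^p_X(\log E)(-M)$, so it has no higher cohomology by Lemma \ref{Lem:M}(2). Therefore $\HH^n(\cC_M)$ is computed by the complex $H^0(\cC_M^\bullet)$, and $B\,\bF=\varepsilon(\omega)$ for some $\omega\in H^0(\cC^n_M)$.

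By \eqref{Eq:Top} and Lemma \ref{Lem:M}(1), we have $\Omega_X^n(\log E)(-M)\subseteq fg\,\cO_X\,dx$. As $H^0(\cO_X)=R$, we can write $\omega=\sum_\beta a_\beta\,fg\,\xi^\beta dx$, a finite sum with $a_\beta\in R[s_1,s_2]$. The operator $P=\sum_\beta(-\partial)^\beta\circ a_\beta$ then satisfies $P\,fg\,\bF=\varepsilon(\omega)=B\,\bF$.
\end{proof}

\begin{example}
Take $n=1$, $f=x$, $g=1$ and $\pi=\mathrm{id}$. Then $\iota_v(dx)=x$ and $\nabla x=(s_1+1+\xi x)\,dx$. So $(s_1+1)\,dx$ is cohomologous to $-\xi x\,dx$. Applying $\varepsilon$ gives the familiar identity $(s_1+1)\,\mathbf{x^{s_1}}=\partial(x\,\mathbf{x^{s_1}})$.
\end{example}

\section{Meromorphic functional equations}

We now deduce Theorem \ref{ThmA}, with an explicit polynomial and an explicit set of excluded parameters. With the notation of Theorem \ref{Thm:Two}, put
\[
\Sigma=\Bigl\{\frac{j}{N_{g,i}}\ ;\ i\in I,\ N_{f/g,i}=0,\ k_i<j<m_i\Bigr\}.
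\]
If $N_{f/g,i}=0$ then $N_{g,i}>0$, so $\Sigma$ is a finite subset of $\QQ_{>0}$. For $\alpha\in\KK$, put
\[
B^\alpha(s)=B(s,-s-\alpha)=\prod_{i\in I}\ \prod_{j=k_i+1}^{m_i-1}\bigl(N_{f/g,i}\,s+j-N_{g,i}\,\alpha\bigr).
\]

\begin{theorem}\label{Thm:Mero}
Let $f,g\in R$ be nonzero.
\begin{enumerate}
\item For $\alpha\in\KK\setminus\Sigma$, the polynomial $B^\alpha(s)$ is nonzero and there is $\delta(s)\in D[s]$ with
\[\delta(s)\,f\,\bfga=B^\alpha(s)\,\bfga.\]
\item The polynomial $B^0(s)$ is nonzero and there is $\delta(s)\in D[s]$ with
\[\delta(s)\,\frac fg\,\bfg=B^0(s)\,\bfg.\]
\end{enumerate}
\end{theorem}

\begin{proof}
A factor of $B^\alpha(s)$ is the zero polynomial exactly when $N_{f/g,i}=0$ and $N_{g,i}\alpha=j$. Thus $B^\alpha(s)\neq0$ for $\alpha\notin\Sigma$, and in particular for $\alpha=0$.

The map
\[
R_{fg}[s_1,s_2]\bF\longrightarrow R_{fg}[s]\bfga,\qquad a(s_1,s_2)\bF\longmapsto a(s,-s-\alpha)\bfga,
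\]
is $D$-linear. Applying it to the equation of Theorem \ref{Thm:Two} gives
\[
P(s,-s-\alpha)\,fg\,\bfga=B^\alpha(s)\,\bfga.
\]
For (1) take $\delta(s)=P(s,-s-\alpha)\,g$. For (2) take $\alpha=0$ and $\delta(s)=P(s,-s)\,g^2$.
\end{proof}

\begin{remark}
Some values of $\alpha$ do have to be excluded. For $f=g=x$ and $\alpha=1$, the equation in (1) reads $\delta(s)\cdot1=b(s)x^{-1}$, which forces $b(s)=0$.

For $\alpha\notin\Sigma$, the minimal polynomial in (1) divides $B^\alpha(s)$, so its roots have the form $(N_{g,i}\alpha-j)/N_{f/g,i}$. The term in $\alpha$ cannot be dropped for arbitrary $f$ and $g$, although it does not appear in the list of candidate roots in \cite[Theorem B]{AGLN}. Indeed, for $n=1$, $f=x^2$ and $g=x$, the equation reads $\delta(s)\,x^{s-\alpha+2}=b(s)\,x^{s-\alpha}$. Only the part of $\delta(s)$ of degree $-2$ contributes, and it is a left multiple of $\partial^2$. So the minimal polynomial is $(s-\alpha+1)(s-\alpha+2)$.
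\end{remark}

\begin{thebibliography}{AGLN}

\bibitem[AGLN]{AGLN} J.~\`Alvarez Montaner, M.~Gonz\'alez Villa, E.~Le\'on-Cardenal and L.~N\'u\~nez-Betancourt, \emph{Bernstein-Sato polynomial and related invariants for meromorphic functions}, arXiv:2112.08492.

\bibitem[Bah]{Bah} R.~Bahloul, \emph{Existence of Bernstein-Sato polynomials by using the analytic Gr\"obner fan}, arXiv:math/0406260.

\bibitem[BS]{BS} C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Ber]{Ber} I.~N.~Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

\bibitem[BM]{BM} E.~Bierstone and P.~D.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

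\bibitem[BVV]{BVV} N.~Budur, R.~van der Veer and A.~Van Werde, \emph{Estimates for zero loci of Bernstein-Sato ideals}, arXiv:2111.03334.

\bibitem[CM]{CM} Q.~Chen and M.~Musta\c{t}\u{a}, \emph{A birational description of the minimal exponent}, arXiv:2502.07233.

\bibitem[Del]{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[GX]{GX} W.~Guo and F.~Xiang, \emph{Bounds for codimension-one components of zero loci of Bernstein-Sato ideals}, arXiv:2609.19869.

\bibitem[Gyo]{Gyo} A.~Gyoja, \emph{Bernstein-Sato's polynomial for several analytic functions}, J. Math. Kyoto Univ. \textbf{33} (1993), 399--411.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

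\bibitem[Hir]{Hir} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem[Kas]{Kas} M.~Kashiwara, \emph{$B$-functions and holonomic systems. Rationality of roots of $B$-functions}, Invent. Math. \textbf{38} (1976), 33--53.

\bibitem[Lee]{Lee} J.~Lee, \emph{Estimates for roots of Bernstein-Sato polynomials via log resolutions by orbifolds}, arXiv:2608.14885.

\bibitem[Lic]{Lic} B.~Lichtin, \emph{Poles of $|f(z,w)|^{2s}$ and roots of the $B$-function}, Ark. Mat. \textbf{27} (1989), 283--304.

\bibitem[MP]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019), no.~1268.

\bibitem[Sab]{Sab} C.~Sabbah, \emph{Proximit\'e \'evanescente I, II}, Compositio Math. \textbf{62} (1987), 283--328, and \textbf{64} (1987), 213--241.

\bibitem[Tak]{Tak} K.~Takeuchi, \emph{On a Bernstein-Sato polynomial of a meromorphic function}, arXiv:2110.15780.

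\end{thebibliography}

\end{document}
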